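\documentclass[aps,onecolumn,showpacs]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\renewcommand{\Re}{\mathop{\rm Re}}
\renewcommand{\Im}{\mathop{\rm Im}}
\begin{document}

\title{Level statistics of a metal to all orders in the inverse conductance:
A randomly stretched Wigner--Dyson spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Within the supersymmetric $\sigma$--model, all level correlation functions of a
metallic sample are shown to coincide, to every order in the inverse conductance
$1/g$, with those of a Wigner--Dyson spectrum subjected to an independent smooth
random stretching. This holds in the three symmetry classes, uniformly from the
level spacing to the Thouless energy. The stretching is fixed by ordinary
perturbation theory and is calculated to two loops for a sample of any shape.
\end{abstract}
\pacs{05.45.Mt, 73.23.-b, 72.15.Rn}
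\maketitle

The levels of a small disordered conductor obey, in the first approximation, the
statistics found by Wigner and Dyson for large random matrices \cite{mehta}. This
was suggested by Gor'kov and Eliashberg \cite{GE} and derived by Efetov
\cite{efe}. The deviations are governed by the conductance $g=E_c/\Delta$, the
ratio of the Thouless energy to the mean level spacing. Most of what is known
about them \cite{mir} concerns the correlator $R(s)$ of two levels at a distance
$s\Delta$. Altshuler and Shklovskii \cite{AS} obtained its smooth part at
$s\gg1$, and higher loops were added to that part in Ref.~\cite{KL}. Kravtsov and
Mirlin \cite{KM} found the full correction of order $1/g^2$ at $s\ll g$. Andreev
and Altshuler \cite{AA,KaM} found the leading oscillating terms at $s\gg1$, which
are damped by a spectral determinant of the diffusion operator.

For unitary symmetry, leading--order formulas of the same type have been obtained
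semiclassically, also for more than two levels \cite{NM}. Mehlig and Wilkinson
\cite{MW} attributed the damping to long--wavelength displacements of the levels.
The idea closest to ours is due to Bogomolny and Keating \cite{BK}. They
conjectured that one may insert a fluctuating smooth density into the unitary
random--matrix kernel and average over this density afterwards.

In this Letter we show that a picture of this kind is exact to all orders in
$1/g$. The result, Eq.~(\ref{main}), holds for any number of levels and for
orthogonal, unitary and symplectic symmetry ($\beta=1,2,4$). Its remainder is
bounded uniformly for level separations from zero to any fixed multiple of $E_c$.
The formulas of Refs.~\cite{AS,KM,AA} are limits of its first term. We calculate
the next terms both at $s\sim1$ and at $s\sim g$, and obtain the corrections to
the distributions of level spacings and of their ratios.

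Energies are measured in units of $\Delta$, and a Kramers pair counts as one
level. With $\nu(x)$ the density of levels, we consider
\begin{equation}
R_n(x_1,\ldots,x_n)=\langle\nu(x_1)\cdots\nu(x_n)\rangle ,\qquad R(s)=R_2(0,s).
\end{equation}
These functions are generated by
$Z=\langle\prod_{a=1}^n\det(y_a-H)/\det(x_a-H)\rangle$: one differentiates in
each $y_a$ at $y_a=x_a$ and takes the jump across the real axis in each $x_a$.
Our starting point is the $\sigma$--model for $Z$ \cite{efe,zirn}. To make it
finite we divide the sample into $N$ equal cells $r$, joined by bonds $b=(rr')$
into an arbitrary connected graph:
\begin{equation}
Z(X)=\int\prod_r dQ_r\,e^{-S},\qquad
S=\frac{\pi}{N}\tr\Big[\frac14\sum_b\lambda_b(Q_r-Q_{r'})^2+iX\sum_rQ_r\Big].
\label{model}
\end{equation}
The diagonal supermatrix $X$ contains the $x_a$ in its bosonic sector and the
$y_a$ in its fermionic sector. Each $Q_r$ runs over the usual orbit of
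$\Lambda={\rm diag}({\rm sgn}\Im x_a)$, so that $Q_r^2=1$ and $\tr1=\tr Q_r=0$.
The supertrace $\tr$ is normalized so that $\tr h(X)=\sum_a[h(y_a)-h(x_a)]$ for
$\beta=1,2$, and twice this for $\beta=4$. We write $\theta=2/\beta$. For $N=1$
we have $Z_0(X)=\int dQ\,e^{-i\pi\tr XQ}$, which generates the Wigner--Dyson
functions $R_n^{WD}$ \cite{efe,zirn}.

The rates $\lambda_b$ are fixed positive numbers multiplied by $g$. The quadratic
form $\sum_b\lambda_b(f_r-f_{r'})^2$ defines the diffusion operator ${\cal L}$,
which is $-D\nabla^2/\Delta$ in the continuum. Its non-zero eigenvalues are
$\gamma_1\le\gamma_2\le\ldots$, and
$\zeta_k=\sum_\mu\gamma_\mu^{-k}\propto g^{-k}$. We let $g\to\infty$ at fixed $n$
and $N$, and allow all $|x_a|\le Mg$, with $M$ an arbitrary constant.

We need one algebraic fact. For $\beta=2$ the symmetry generators $\xi$ are
arbitrary supermatrices. For $\beta=1,4$ they obey $\bar\xi=-\xi$, where the bar
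is a transposition which reverses products and leaves $Q$, $X$ and all traces
unchanged. By completeness of the generators \cite{efe}, the following linear
maps, projected on the space of generators, have the supertraces
\begin{equation}
\xi\mapsto B\xi C:\ \ c_1\tr B\tr C+c_2\tr B\bar C;\qquad
\xi\mapsto B\tr C\xi:\ \ c_3\tr BC+c_4\tr B\bar C .
\label{fierz}
\end{equation}
The constants depend on $\beta$ only, and $c_2=c_4=0$ for $\beta=2$. The same
relations govern Wick contractions. Thus a contraction inside a trace adds at
most one trace, and a contraction between two traces joins them.

The derivation has three steps. First we integrate out the non-uniform modes as
in Ref.~\cite{KM}, but without expanding in $X/g$. Next we integrate by parts to
remove from the zero--mode action everything that depends on the commutator
$[Q,X]$. Finally we recognize the remaining action as a change of the energy
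variable. The errors are estimated afterwards.

Near the uniform configurations we use the coordinates
\begin{equation}
Q_r=Q\sqrt{1-W_r^2}+W_r,\qquad QW_r=-W_rQ,\qquad \sum_rW_r=0 ,
\label{coord}
\end{equation}
so that $Q$ is the matrix sign of $\sum_rQ_r$. Put $P_\pm=(1\pm Q)/2$ and
$\hat X=(X+QXQ)/2$. The action is $i\pi\tr XQ$ plus a series of single traces of
even degree in $W$. The quadratic part for the mode $\mu$ is
$\frac\pi4\tr(\gamma_\mu-2i\hat XQ)W_\mu^2$. Hence the propagator of
$P_+W_\mu P_-$ is proportional to
\begin{equation}
\int_0^\infty dt\,e^{-\gamma_\mu t}\,P_+e^{it\hat X}\otimes P_-e^{-it\hat X},
\label{prop}
\end{equation}
and the Gaussian integral equals $e^{U_1}$, where
\begin{equation}
U_1=\int_0^\infty d\Omega(t)\,\tr(P_+e^{it\hat X})\tr(P_-e^{-it\hat X}),\qquad
d\Omega=\theta\sum_\mu e^{-\gamma_\mu t}\,\frac{dt}{t}.
\label{U1}
\end{equation}
The Jacobian of (\ref{coord}) is even in $W$. It is the superdeterminant of a map
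composed of left and right multiplications by power series in the $W_r$. By
(\ref{fierz}), each term of its logarithm has at most two traces.

Let $Y=X/g$ and $\hat Y=\hat X/g$. We call a {\it word} any product of the
matrices $Q$, $Y$, $e^{itY}$ and $e^{it\hat Y}$, with real parameters $t$. A
{\it term of order} $\ell$ is $g^{1-\ell}$ times a finite sum of products of at
most $\ell+1$ traces of words. Each product is integrated over its parameters
with a weight which decays exponentially and does not depend on $g$, $n$ or
$\Lambda$. In particular $U_1$ is of order 1; its factor $1/t$ is absorbed by
writing $\tr P_+e^{it\hat Y}=i\int_0^tdt'\tr P_+\hat Ye^{it'\hat Y}$.

Consider a connected diagram with $I$ lines (\ref{prop}), $V$ vertices from the
action and $V'$ vertices from the Jacobian. It carries the factor $g^{1-\ell}$
with $\ell=I-V+1$. Since $I\ge2V+V'$, we have $\ell\ge2$, and there are finitely
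many diagrams for each $\ell$. The vertices supply at most $V+2V'$ traces. The
$V+V'-1$ lines of a spanning tree join them into at most $V'+1$ traces, and each
of the other $I-V-V'+1$ lines adds at most one. This leaves at most $\ell+1$
traces. Therefore
\begin{equation}
Z(X)=\int dQ\,e^{-i\pi\tr XQ+U},\qquad U=U_1+U_2+\ldots,
\label{eff}
\end{equation}
with $U_\ell$ a term of order $\ell$.

We now simplify $U$. Let $U_\ell^\circ$ be obtained from $U_\ell$ by replacing
$\hat Y$ with $Y$ and moving all factors $Q$ to the left in each word. It
contains only traces of the form $\tr h(Y)$ and $\tr Qh(Y)$, and we call such
terms reduced. Every one of these operations costs a commutator $[Q,Y]=[Q,X]/g$,
because
\begin{equation}
e^{it\hat Y}-e^{itY}=\frac i2\int_0^t\!dt'\,e^{it'\hat Y}[Q,Y]Q\,e^{i(t-t')Y},
\qquad
[Q,e^{itY}]=i\int_0^t\!dt'\,e^{it'Y}[Q,Y]\,e^{i(t-t')Y}.
\label{duh}
\end{equation}
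By cyclicity of the trace,
\begin{equation}
U_\ell-U_\ell^\circ=i\pi\tr A[Q,X],
\label{A}
\end{equation}
where $A$ is $g^{-\ell}$ times a superposition of words, each multiplied by at
most $\ell$ traces. For $\beta=1,4$ the commutator is odd under the bar, so we
may replace $A$ by $(A-\bar A)/2$. In all cases $A$ is then a $Q$--dependent
generator.

Denote by $\nabla_A$ the derivative along $\delta Q=[A,Q]$. Invariance of the
measure gives $\int dQ\,(\nabla_A+{\rm div}A)f=0$, where ${\rm div}A$ is the
supertrace of the map $\xi\mapsto\nabla_\xi A$. Also
$\nabla_A\tr XQ=\tr A[Q,X]$. Consequently the integral (\ref{eff}) does not
change if $U$ evolves, at fixed $A$, according to
\begin{equation}
\partial_\tau U=-i\pi\tr A[Q,X]+{\rm div}A+\nabla_AU,\qquad 0\le\tau\le1 .
\label{flow}
\end{equation}
This is a version of Moser's deformation argument \cite{moser}. By (\ref{A}), the
first term on the right turns $U_\ell$ into $U_\ell^\circ$.

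The other two terms are of higher order. Derivatives of words are integrals of
the type (\ref{duh}), so they stay within our class. By (\ref{fierz}),
${\rm div}A$ is $g^{-\ell}$ times at most $\ell+2$ traces, which is a term of
order $\ell+1$. Likewise $\nabla_AU_{\ell'}$ is $g^{1-\ell-\ell'}$ times at most
$\ell+\ell'+1$ traces, which is a term of order $\ell+\ell'$. Thus (\ref{flow})
can be solved order by order. It reduces the order $\ell$, leaves the lower
orders untouched, and preserves the form of the higher ones. Applying it for
$\ell=1,2,\ldots$ in turn, we bring (\ref{eff}) to a form in which all terms are
reduced and the first one is $U_1^\circ$.

For the last step introduce the Gaussian random function
\begin{equation}
\chi(x)=\int_0^\infty(e^{itx}-1)\,d{\cal B}(t)=\psi(x)-i\pi\eta(x),\qquad
\langle|d{\cal B}|^2\rangle=d\Omega .
\label{chi}
\end{equation}
Here $d{\cal B}$ is a complex white noise. The functions $\psi$ and $\eta$ are
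real on the real axis and analytic for $|\Im x|<\gamma_1/2$. Gaussian averaging
gives $e^{U_1^\circ}=\langle\exp[\tr\psi(X)-i\pi\tr Q\eta(X)]\rangle$. Under this
average a factor $\tr h(Y)$ is the derivative with respect to $\psi$ in the
direction $h(x/g)$. A factor $\tr Qh(Y)$ is $i/\pi$ times the same derivative
with respect to $\eta$. An exponential of $p$-th derivatives, inserted in an
average, adds a term to the $p$-th cumulant. So the reduced terms with $\ell\ge2$
merely correct the cumulants of $\psi$ and $\eta$, and
\begin{equation}
Z(X)=\big\langle e^{\tr\psi(X)}Z_0(\phi(X))\big\rangle_{\psi,\eta},\qquad
\phi(x)=x+\eta(x).
\label{Zfin}
\end{equation}
After differentiation in $y_a$, each resolvent is replaced by
$\psi'(x_a)+\phi'(x_a){\cal G}_0(\phi(x_a))$, where ${\cal G}_0$ is the trace of
the Wigner--Dyson resolvent. The function $\psi'$ has no jump across the real
axis and drops out. We arrive at our main result:
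\begin{equation}
R_n(x_1,\ldots,x_n)=\Big\langle\phi'(x_1)\cdots\phi'(x_n)\,
R_n^{WD}\big(\phi(x_1),\ldots,\phi(x_n)\big)\Big\rangle_\eta ,
\label{main}
\end{equation}
\begin{equation}
\langle\!\langle\eta(x_1)\cdots\eta(x_p)\rangle\!\rangle
=\sum_{\ell\ge\max(1,p-1)}g^{1-\ell}\,C_{p\ell}(x_1/g,\ldots,x_p/g).
\label{cum}
\end{equation}
The functions $C_{p\ell}$ are analytic near the real axis and are the same for
all $n$. In other words, the levels are distributed as the images under
$\phi^{-1}$ of Wigner--Dyson levels, with $\phi$ independent of the latter.

The precise meaning of (\ref{main}) is as follows. The Gaussian part of $\eta$,
Eq.~(\ref{chi}), is averaged exactly, and the terms with $\ell\ge2$ are expanded
in $1/g$. Drop the powers $g^{-K}$ and higher, for any $K$, and integrate both
sides with $f(x_1-E_1,\ldots,x_n-E_n)$, where $f$ is a fixed smooth function of
compact support. {\it Then the two sides differ by $O(g^{-K})$, uniformly in
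$|E_a|\le Mg$.} A set of realizations of $\eta$ whose probability is smaller than
any power of $1/g$ is excluded from the average; it is specified below.

To establish this, let $|y_a-x_a|\le1$, $|\Im x_a|\le1$ and
$\epsilon=\min_a|\Im x_a|$. Bounds on $Z$ give bounds on its $y$--derivatives by
Cauchy's formula. By the numerical part of a quantity we mean its value at zero
Grassmann variables, and norms refer to this part. The numerical part of the
gradient term in (\ref{model}) is non-negative and vanishes only for uniform
fields. That of $\Re(i\tr XQ)$ is at least $c\epsilon\|Q\|-C$. The expansion in
Grassmann variables terminates, and the invariant volume grows as a power of
$\|Q\|$. Hence $Z=O((g/\epsilon)^{C_0})$, with $C_0$ determined by $n$, $N$ and
$\beta$.

Now fix a small $\alpha>0$ and suppose that $\epsilon\ge g^{-\alpha}$. With an
error smaller than any power of $1/g$, we may insert smooth cutoffs which impose
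$\|Q\|\le g^{2\alpha}$ and, in the frame where $Q=\Lambda$,
$\|W_r\|\le g^{\alpha-1/2}$. Terms with derivatives of the cutoffs are equally
small, so (\ref{coord}) and (\ref{flow}) produce no boundary contributions. In
the same frame the numerical part of $\hat Y$ is Hermitian up to
$O(g^{2\alpha-1})$. Therefore the Gaussian integrals over $W$ and all integrals
over $t$ converge. A term of order $\ell$ is $O(g^{1-\ell+C_\ell\alpha})$, and so
is the corresponding Taylor remainder in the expansion in vertices.

The exponentiated first--order term needs a separate bound. The numerical parts
of the traces in (\ref{U1}) are finite sums of phase factors of the nearly real
eigenvalues of $\hat X$, and they vanish at $t=0$. So the numerical part of $U_1$
is $O(1+\alpha\ln g)$. That of $U_1^\circ$ is
$-\frac14\int d\Omega\,|\tr Qe^{itX}|^2+o(1)$, because $\tr h(Y)=O(1/g)$ and the
diagonal elements of $Q$ are real. Thus $e^U=O(g^{C\alpha})$ all along the flows
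(\ref{flow}). Truncating every step after the order $K'$ then changes $Z$ by
$O(g^{C_0-K'+C'\alpha})$, where $C'$ depends on $K'$ but not on $\alpha$.

In the Gaussian average we exclude the realizations with $|\chi|>g^\alpha$
somewhere in the rectangle $|\Re x|\le2Mg$, $|\Im x|\le\gamma_1/4$. Since $\chi$
is a $g$--independent Gaussian function of $x/g$, their contribution is smaller
than any power of $1/g$. For the others $\eta'=O(g^{\alpha-1})$. Then $\phi$ is
increasing, $\Im\phi(x_a)\simeq\Im x_a$, and the cutoff on $Q$ can be removed.
The truncated right-hand side of (\ref{Zfin}) is also bounded by a power of
$g/\epsilon$ at all $\epsilon$.

Finally, by Stokes' formula, the jump of an analytic function integrated with $f$
is its integral over complex $x_a$ with a weight proportional to
$\bar\partial_1\cdots\bar\partial_n\tilde f$. The extension $\tilde f$ of $f$ can
be chosen so that this weight vanishes faster than any power of $\epsilon$
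\cite{DS}. The region $\epsilon<g^{-\alpha}$ is therefore negligible. Taking $K'$
large and then $\alpha$ small makes the total error $O(g^{-K})$. The retained
terms with $g^{-K}$ and higher powers are themselves $O(g^{-K})$, as one sees by
using the $\phi(x_a)$ as integration variables. This completes the derivation.

Ordinary perturbation theory determines the stretching uniquely. Let
$\delta{\cal N}$ and $\delta{\cal N}_0$ be the fluctuating parts of the level
counting functions of the metal and of the Wigner--Dyson spectrum. Equation
(\ref{main}) says that, up to a constant,
\begin{equation}
\delta{\cal N}(x)=\eta(x)+\delta{\cal N}_0\big(x+\eta(x)\big).
\label{count}
\end{equation}
Integrate the derivative of (\ref{count}) with a smooth function $f(x/g)$. The
last term becomes $\int f(\phi^{-1}(x)/g)\,d\,\delta{\cal N}_0(x)$. It depends on
$\eta$ only through $\eta/g$, and its moments stay bounded as $g\to\infty$, like
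those of any smooth centered linear statistic of the Wigner--Dyson spectrum
\cite{pol}. Hence, at order $g^{1-\ell}$, the $p$-th smoothed cumulant of $\nu$
consists of $\partial_1\cdots\partial_pC_{p\ell}$ and of terms fixed by the lower
orders. So the cumulants of $\rho=\phi'$ follow recursively from the smoothed
correlators, which are given by the diffuson--cooperon expansion around
$Q_r=\Lambda$. Through (\ref{main}), this expansion also fixes all oscillating
terms and the level repulsion. By uniqueness, the cumulants of $\rho$ are real
and translation invariant, and $\langle\rho\rangle=R_1=1$.

Let us carry out this calculation to two loops. We write the blocks of $Q_r$ as
$Q^{++}=1-2BB^\dagger$, $Q^{--}=-1+2B^\dagger B$ and
$Q^{+-}=2B(1-B^\dagger B)^{1/2}$. The contractions are those of an ordinary
matrix $B_{jk}$ with $2\theta$ real components per entry, provided that sums over
retarded indices $j$ and advanced indices $k$ are understood as $\tr$. The
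invariant measure is $\det(1-B^\dagger B)^{\theta-1}dB$. The term with $X$ is
quadratic in $B$, and each component has the propagator $G^{jk}/4\pi$, where
\begin{equation}
G^{jk}=G(m_{jk}),\qquad m_{jk}=-i(X_j-X_k),\qquad
G_{rr'}(m)=N({\cal L}+m)^{-1}_{rr'}=\frac1m+\Pi_{rr'}(m).
\end{equation}
The quartic vertex and its contraction are
\begin{gather}
S_4=\frac\pi N\sum_{rr'}{\cal L}_{rr'}\Re\tr\big[B_rB_r^\dagger B_{r'}B_{r'}^\dagger
+B_r^\dagger B_rB_{r'}^\dagger B_{r'}-2B_rB_r^\dagger B_rB_{r'}^\dagger\big],\\
\langle\tr B_1B_2^\dagger B_3B_4^\dagger\rangle=\frac{\theta}{4\pi^2}
\Big[\theta\sum_{jkk'}G^{jk}_{12}G^{jk'}_{34}+\theta\sum_{jj'k}G^{jk}_{14}G^{j'k}_{23}
+(1-\theta)\sum_{jk}G^{jk}_{13}G^{jk}_{24}\Big].
\end{gather}
For a bond $b=(rr')$ put ${\sf r}_b=\Pi_{rr}+\Pi_{r'r'}-2\Pi_{rr'}$ and
${\sf d}_b=\Pi_{rr}-\Pi_{r'r'}$, and define
\begin{equation}
T_\pm(m,m')=\frac1N\sum_b\lambda_b
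\big[{\sf r}_b(m){\sf r}_b(m')\pm{\sf d}_b(m){\sf d}_b(m')\big].
\end{equation}
With $G'=G(m')$, the terms with three and with two indices involve, respectively,
\begin{gather}
\frac1N\sum_{rr'}{\cal L}_{rr'}(G_{rr}-G_{rr'})(G'_{r'r'}-G'_{rr'})
=-\frac12T_-(m,m'),\nonumber\\
\frac2N\sum_{rr'}{\cal L}_{rr'}G_{rr'}(G_{rr'}-G_{rr})
=-T_+(m,m)+2\sum_rG_{rr}-\frac{2m}N\sum_rG_{rr}^2 .
\end{gather}
The term $2\sum_rG_{rr}$ is cancelled by the measure. Subtracting the result for
$N=1$, we find the perturbative expansion
\begin{gather}
\ln\frac Z{Z_0}=\sum_{jk}F(m_{jk})+\frac{\theta^2}{8\pi}
\Big[\sum_{jkk'}T_-(m_{jk},m_{jk'})+\sum_{jj'k}T_-(m_{jk},m_{j'k})\Big]+\ldots,
\qquad F=F_1+F_2,\label{pert}\\
F_1=-\theta\sum_\mu\ln\Big(1+\frac m{\gamma_\mu}\Big),\qquad
F_2=\frac{\theta(1-\theta)}{4\pi}
\Big[T_+(m,m)+\frac1N\sum_r\big(4\Pi_{rr}+2m\Pi_{rr}^2\big)\Big].\nonumber
\end{gather}

The function $\delta{\cal N}$ is $i/2\pi$ times the jump of the logarithm of the
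characteristic polynomial, so its cumulants can be read off (\ref{pert}). Write
$x_{12}=x_1-x_2$. The pair cumulant exceeds that of $\delta{\cal N}_0$ by
$\Re F(-ix_{12})/2\pi^2$. The third cumulant is the first sum in (\ref{third})
below, and that of $\delta{\cal N}_0$ vanishes at this order. We compare this
with (\ref{count}), expanded as
$\eta+\delta{\cal N}_0+\eta\,\delta{\cal N}_0'+\ldots$, and use
$\langle\delta{\cal N}_0(x_1)\delta{\cal N}_0(x_2)\rangle\simeq
-(\theta/2\pi^2)\ln|x_{12}|$. This gives all terms of (\ref{cum}) with
$\ell\le2$:
\begin{gather}
\sigma^2(s)\equiv\langle[\eta(s)-\eta(0)]^2\rangle
=\frac1{\pi^2}\Re\,[F(0)-F(-is)],\label{sigma}\\
\langle\!\langle\eta(x_1)\eta(x_2)\eta(x_3)\rangle\!\rangle
=\frac{\theta^2}{16\pi^4}\sum_{\rm cyc}\Im T_-(-ix_{12},-ix_{13})
-\frac\theta{4\pi^2}\sum_{\rm cyc}
\frac{\sigma^2(x_{12})-\sigma^2(x_{13})}{x_{23}} .
\label{third}
\end{gather}
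The sums run over the three cyclic permutations. Terms independent of one
argument are omitted, since only the increments of $\eta$ enter (\ref{main}).

We turn to the consequences. Let $\Phi''=R^{WD}$. By translation invariance, the
case $n=2$ of (\ref{main}) reads
\begin{equation}
R(s)=\frac{d^2}{ds^2}\big\langle\Phi\big(s+\eta(s)-\eta(0)\big)\big\rangle .
\label{two}
\end{equation}
In the first approximation the increment $\eta(s)-\eta(0)$ is Gaussian, with the
variance $(\beta\pi^2)^{-1}\sum_\mu\ln(1+s^2/\gamma_\mu^2)$. The part $s^2/2$ of
$\Phi$ then gives the smooth term of Ref.~\cite{AS}.

At large $s$ the function $R^{WD}$ also contains harmonics $e^{2\pi iks}$ with
amplitudes $\propto s^{-2\theta k^2}$. Here $k=\pm1$, and for $\beta=4$ also
$k=\pm2$. Take $s\sim g$ and expand (\ref{main}) to relative order $1/g$. The
factors $\phi'$ contribute the phase $2\pi k\,d\sigma^2/ds$, and the variation of
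the amplitude contributes $-4\pi\theta k^3\sigma^2/s$. The third cumulant of the
increment is six times (\ref{third}) taken at $(s,0,0)$, and it enters the phase
with the factor $-(2\pi k)^3/6$. Altogether, each harmonic is multiplied by
\begin{gather}
\exp\big\{-2\pi^2k^2\sigma^2(s)+i\vartheta_k(s)+O(g^{-2})\big\},\nonumber\\
\vartheta_k=2\pi k(1-\theta k^2)\frac{d\sigma^2}{ds}
-\frac{\theta^2k^3}{2\pi}\Im\big[T_-(-is,-is)-2T_-(-is,0)\big].
\label{osc}
\end{gather}
The part $F_1$ of (\ref{sigma}) gives the Andreev--Altshuler factor
$\prod_\mu(1+s^2/\gamma_\mu^2)^{-2k^2/\beta}$. The amplitude correction from
$F_2$ and the phase $\vartheta_k$ form the complete first correction to it, for
every shape and symmetry.

For separations of order unity we expand $\eta$ in a Taylor series, its $k$-th
derivative being $O(g^{-k})$. Averages of total derivatives vanish, and
$\langle\rho\rho''\rangle=-\langle\rho'^2\rangle$. By (\ref{cum}), only three
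constants survive up to errors $O(g^{-6})$:
\begin{align}
v&=\langle(\rho-1)^2\rangle=\frac{\zeta_2}{\beta\pi^2}+\frac{F_2''(0)}{2\pi^2}
+O(g^{-4}),\nonumber\\
\kappa&=\langle(\rho-1)^3\rangle=\frac{3(T_{21}-\zeta_4)}{\beta^2\pi^4}
+O(g^{-5}),\label{vkw}\\
w&=\langle\rho'^2\rangle=\frac{6\zeta_4}{\beta\pi^2}+\frac{F_2''''(0)}{2\pi^2}
+O(g^{-6}).\nonumber
\end{align}
Here $T_{21}$ is the coefficient of $m^2m'$ in $T_-$.

Let ${\cal D}[h]$ be the operator $f\mapsto\sum_a\partial_a[h(x_a)f]$, and let
${\cal D}_k={\cal D}[x^k]$. A linear stretching acts in (\ref{main}) as
$\rho^{{\cal D}_1}$. The term of second order in a general $\eta$ is
$\frac12({\cal D}[\eta]^2-{\cal D}[\eta\eta'])$. With $\eta(0)=0$ we have
$\langle\eta(x)\eta(x')\rangle=vxx'+\frac w{12}(3x^2x'^2-2x^3x'-2xx'^3)+O(g^{-6})$.
Hence, for any $n$,
\begin{equation}
R_n=\Big[1+v\binom{{\cal D}_1}2+\kappa\binom{{\cal D}_1}3+3v^2\binom{{\cal D}_1}4
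+\frac w{24}\big(3{\cal D}_2^2-2{\cal D}_1{\cal D}_3-2{\cal D}_3{\cal D}_1
+2{\cal D}_3\big)\Big]R_n^{WD}+O(g^{-6}).
\label{nlevel}
\end{equation}
For two levels it is simpler to use (\ref{two}), which gives
\begin{equation}
R(s)=R^{WD}+\frac{d^2}{ds^2}\Big[\frac v2s^2+\frac\kappa6s^3\frac d{ds}
+\frac{v^2}8s^4\frac{d^2}{ds^2}-\frac w{24}s^4\Big]R^{WD}+O(g^{-6}).
\label{R4}
\end{equation}
The first term in the bracket, with the leading value of $v$, is the result of
Kravtsov and Mirlin; in their notation $\zeta_2=a_d/g^2$. The order $g^{-3}$
changes only its amplitude, and new functions of $s$ first appear at the order
$g^{-4}$. As $s\to0$, Eq.~(\ref{main}) gives
$R/R^{WD}\to\langle\rho^{\beta+2}\rangle$. The repulsion exponent is thus
$\beta$ in every order.

As an example, take a closed wire of length $L$ in the continuum limit, with
$g=D/L^2\Delta$. Then $\gamma_\mu=\pi^2g\mu^2$ and
$\Pi_{rr}=\sum_\mu[1+\cos(2\pi\mu r/L)]/(\gamma_\mu+m)$. It follows that
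$T_\pm={\rm const}\pm\sum_\mu2\gamma_\mu/[(\gamma_\mu+m)(\gamma_\mu+m')]$, so
$T_{21}=2\zeta_4$ and
$F_2''(0)=2\theta(1-\theta)(2\zeta_3-\zeta_1\zeta_2)/\pi$. We obtain
\begin{equation}
v\simeq\frac1{90\beta\pi^2g^2}+\frac{\beta-2}{1890\beta^2\pi^3g^3},\qquad
\kappa\simeq\frac1{3150\beta^2\pi^4g^4},\qquad
w\simeq\frac1{1575\beta\pi^2g^4}.
\end{equation}

The only quantity in (\ref{nlevel}) not yet fixed at the order $g^{-4}$ is the
three--loop part of $v$. For $\beta=2$ it follows from the Dyson--Maleev
parametrization \cite{IS}, in which $Q^{+-}=2B$ and
$Q^{-+}=2B^\dagger(1-BB^\dagger)$. The measure is then flat, and the only vertex
is $(2\pi/N)\sum_b\lambda_b\tr B_r(B_r-B_{r'})^\dagger
B_{r'}(B_r-B_{r'})^\dagger$. Two of the four pairings in which all lines join two
such vertices have two index loops. They add to $F$ in (\ref{pert}) the term
\begin{equation}
F_3(m)=\frac1{(2\pi N)^2}\sum_{bb'}\lambda_b\lambda_{b'}H_{bb'}H_{b'b},\qquad
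H_{bb'}=(\Pi_{rq}-\Pi_{rq'})(\Pi_{r'q}-\Pi_{r'q'}),
\end{equation}
where $b=(rr')$ and $b'=(qq')$. At the same order, the last term of (\ref{count})
contributes $\sigma^2(s)/4\pi^2s^2$ to the pair cumulant of $\delta{\cal N}$.
Therefore $v=[\zeta_2+F_3''(0)]/2\pi^2-\zeta_4/8\pi^4$. For $\beta=2$ every
contraction changes the number of traces by exactly one. So $C_{p\ell}=0$ unless
$p+\ell$ is odd, and there are no terms of order $g^{-5}$. With $z=\pi s$,
Eq.~(\ref{R4}) becomes
\begin{equation}
R=1-\frac{\sin^2z}{z^2}+\frac{\zeta_2+F_3''(0)}{\pi^2}\sin^2z
+\frac{2T_{21}z\sin2z+(\zeta_2^2+\zeta_4)z^2\cos2z-6\zeta_4z^2}{4\pi^4}+O(g^{-6}).
\label{unit}
\end{equation}

These results can be tested without adjustable parameters. For $N=2$ and
$\beta=2$ the model describes the crossover from two unitary ensembles to one,
which has been solved exactly \cite{GW}. There is a single rate $\gamma$, and in
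our units the solution can be written as
\begin{equation}
R-R^{WD}=\int_1^\infty\!da\int_0^1\!db\;e^{-\pi\gamma(a^2-b^2)/2}\sin az\,\sin bz .
\label{exact}
\end{equation}
Expansion around $a=b=1$ at fixed $z$ gives
\begin{equation}
\frac{\sin^2z}{(\pi\gamma)^2}
+\frac{10\sin^2z-4z\sin2z+z^2\cos2z-3z^2}{2(\pi\gamma)^4}+\ldots
\label{exact2}
\end{equation}
In our formulas $T_-=4\gamma/[(\gamma+m)(\gamma+m')]$ and
$F_3=\gamma^2/[4\pi^2(\gamma+m)^4]$, and (\ref{unit}) reproduces every term of
(\ref{exact2}). At $s\sim\gamma$ the oscillation of $R$ given by (\ref{exact})
has the phase $4s^3/[\pi(\gamma^2+s^2)^2]$, in agreement with (\ref{osc}).

There is also a consistency check for $\beta=1,4$. The first term of
$\vartheta_1$ equals $(2/\pi)\theta(1-\theta)\sum_\mu s/(\gamma_\mu^2+s^2)$. For
a mode with $\gamma=0$ the summand would give $-4/\pi s$ and $1/2\pi s$,
respectively. These are just the leading phase corrections to the oscillations of
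the orthogonal and symplectic functions $R^{WD}$ themselves.

Spacing distributions are inclusion--exclusion series in the $R_n$. If these
series are summed at each order in $1/g$, they inherit the representation
(\ref{main}). The nearest--neighbor distribution $P(s)$ then obeys (\ref{two})
and (\ref{R4}), with $P^{WD}$ in place of $R^{WD}$.

The ratio of two consecutive spacings behaves differently, because a linear
stretching does not affect it. Let $a$ and $b$ be the Wigner--Dyson spacings to
the left and right of a level. Let $h=-\ln\rho$, and denote derivatives with
respect to $\phi$ by dots. The actual spacings are integrals of $e^hd\phi$, so
the logarithm of their ratio is
\begin{equation}
u=\ln\frac ba+\frac{a+b}2\,\dot h
+(b^2-a^2)\Big(\frac{\ddot h}6+\frac{\dot h^2}{24}\Big)+\ldots
\end{equation}
An average over levels carries the weight $\rho$, with which all total
$\phi$--derivatives average to zero. Up to $O(g^{-6})$ only
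$\langle\rho\dot h^2\rangle\simeq w$ remains. Since
$b^2-a^2=(a+b)^2\tanh[\frac12\ln(b/a)]$, the distribution of $u$ is
\begin{equation}
{\cal P}(u)={\cal P}^{WD}(u)+\frac w{24}\Big[3q''-\Big(q\tanh\frac u2\Big)'\Big]
+O(g^{-6}),\qquad
q(u)=\Big\langle(a+b)^2\,\delta\Big(u-\ln\frac ba\Big)\Big\rangle_{WD}.
\label{ratio}
\end{equation}
The correction starts only at the order $g^{-4}$. Its shape does not depend on
the sample, and (\ref{vkw}) gives its amplitude through $g^{-5}$. Finite circular
ensembles have similar properties: a second--derivative form of the leading
correction to $P(s)$ \cite{FS}, and a correction to the ratio distribution which
is of fourth order in the inverse matrix size \cite{nish}.

Let us state the limits of the derivation. It starts from the $\sigma$--model, as
do Refs.~\cite{KM,AA}, and so it omits ballistic effects. The remainder bound is
obtained at fixed $n$ and $N$. The sum over $n$ needed for $P(s)$ and for
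(\ref{ratio}), and the continuum limit, are taken term by term, without a uniform
bound. In two and three dimensions the continuum limit requires the usual
ultraviolet renormalization, whose weak--localization part is visible in $F_2$.
We have not evaluated the three--loop part of $v$ for $\beta=1,4$. The series is
asymptotic, and it says nothing about terms exponentially small in $g$ or about
the Anderson transition.

To summarize, the spectrum of a metallic sample is, to all orders in $1/g$, a
Wigner--Dyson spectrum stretched by an independent smooth random function. The
same function describes any number of levels, from the level spacing up to the
Thouless energy, and its cumulants follow from the diffuson--cooperon expansion.
Its Gaussian part contains the Altshuler--Shklovskii, Kravtsov--Mirlin and
Andreev--Altshuler formulas. The next terms are given by Eqs.~(\ref{osc}),
(\ref{nlevel}), (\ref{unit}) and (\ref{ratio}).

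\end{document}
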